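\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\vs}{\varsigma}
\newcommand{\mm}{\mathfrak m}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\bs}{\mathbf s}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\st}{\xrightarrow{\ \mathrm{st}\ }}
\newcommand{\ucp}{\xrightarrow{\mathrm{u.c.p.}}}

\title{Limit theorems for $U$-statistics of continuous semimartingales\\ with measurable kernels}
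\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a functional stable central limit theorem for $U$-statistics of high frequency increments of a continuous It\^o semimartingale, with no smoothness or parity assumption on the kernel. The volatility may be any semimartingale that stays away from zero. The kernel only has to satisfy a tail condition implied by square integrability, and for nonnegative kernels this condition is also necessary. The proof rests on an entropy bound for the joint law of all increments. A second theorem allows the volatility to vanish, under a condition on the kernel at the coordinate hyperplanes. As applications we obtain the limit laws of Gini's mean difference and of the Wilcoxon change-point statistic.

\medskip\noindent
\emph{Keywords:} high frequency data, relative entropy, semimartingales, stable convergence, $U$-statistics.
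\end{abstract}

\section{Introduction}

For independent and identically distributed data, Hoeffding's central limit theorem \cite{Hoe} asks nothing of the kernel of a $U$-statistic except a second moment. Even this can be relaxed to conditions of order $2k/(2k-1)$ on the $k$-variate projections of the kernel; see \cite{GZ,KB}. The theory for high frequency observations of semimartingales is much more restrictive. It was initiated by Podolskij, Schmidt and Ziegel \cite{PSZ}. Their main result, Theorem 4.4, is a functional stable central limit theorem for kernels that are continuously differentiable with polynomially growing derivatives and even in each argument. The volatility has to be a nonvanishing continuous It\^o semimartingale with c\`adl\`ag coefficients. They suggest that the nonvanishing assumption can be dropped, and they leave open the limit law of the Wilcoxon statistic, whose kernel is discontinuous. Podolskij, Schmidt and Vetter \cite{PSV} later treated processes with jumps, for kernels built from powers and smooth functions.

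More is known for statistics of order one. There the volatility may be an It\^o semimartingale with jumps, the test function may fail to be differentiable on a small set \cite{BGJPS,J,JP}, and it need not be even \cite{KP}. Todorov and Tauchen \cite{TT} treat indicators of half-lines, assuming that the coefficients of the volatility are again It\^o semimartingales. All these results use special structure of the test function in order to compare an increment with its Gaussian approximation. Our aim is to remove this restriction, in every order.

We observe the process
\begin{equation}\label{model}
X_t=X_0+\int_0^t a_s\,ds+\int_0^t\sigma_s\,dW_s,\qquad 0\le t\le T,
\end{equation}
at the times $i/n$. Here $W$ is a Brownian motion on a filtered space $(\Omega,\F,(\F_t),\PP)$ satisfying the usual conditions. \emph{Throughout, $a$ is progressively measurable with $\int_0^Ta_s^2\,ds<\infty$ a.s., and $\sigma$ is an arbitrary semimartingale.} The frequency $n$ tends to infinity through real values, not only through the integers. Let
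\[
\xi_i=\sqrt n\,(X_{i/n}-X_{(i-1)/n}),\qquad \A^n_t(d)=\{\bi\in\mathbb N^d:1\le i_1<\dots<i_d\le[nt]\}.
\]
We write $\xi_\bi=(\xi_{i_1},\dots,\xi_{i_d})$, and similarly for other arrays and processes. Put $\gamma_u=\mathcal N(0,u^2)$ and $\gamma_\bu=\gamma_{u_1}\otimes\dots\otimes\gamma_{u_d}$. For a symmetric Borel function $H:\R^d\to\R$ we study
\[
U(H)^n_t=\binom nd^{-1}\sum_{\bi\in\A_t^n(d)}H(\xi_\bi),\qquad
U(H)_t=\int_{[0,t]^d}\gamma_{\sigma_\bs}(H)\,d\bs,
\]
and the normalized error $L^n(H)=\sqrt n\,(U(H)^n-U(H))$.

Our main result concerns volatilities that satisfy
\begin{equation}\label{NV}
\inf_{t\le T}|\sigma_t|>0\quad\text{a.s.}\tag{NV}
\end{equation}
For $u>0$ let $\overline H_k(\bx)=\int|H(\bx,\by)|\,\gamma_u^{\otimes(d-k)}(d\by)$, $\bx\in\R^k$, and $p_k=2k/(2k-1)$. Consider the condition
\begin{equation}\label{I}
\overline H_1\in L^2(\gamma_u),\qquad \lim_{y\to\infty}y^{p_k}\,\gamma_u^{\otimes k}(\overline H_k>y)=0\quad(2\le k\le d).\tag{$\mathrm I_u$}
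\end{equation}
It holds whenever $H\in L^2(\gamma_u^{\otimes d})$, in particular for every Borel kernel of polynomial growth. Theorem~\ref{main} states that, under \eqref{NV} and \eqref{I} for all $u>0$,
\[
L^n(H)\st L(H),
\]
where $\st$ denotes stable convergence in law in $\mathbb D([0,T])$. The limit is continuous and $\F$-conditionally Gaussian, and for the kernels of \cite{PSZ} it is the limit found there. Theorem~\ref{nec} shows that for $H\ge0$ condition \eqref{I} is necessary already when $X=uW$. A nonnegative kernel therefore obeys the theorem in all models satisfying \eqref{NV} if and only if it does so for constant volatility, and no weaker hypothesis on $|H|$ can suffice.

Theorem~\ref{van} dispenses with \eqref{NV}. It requires a Lipschitz bound and directional derivatives of $H$ at the coordinate hyperplanes, and no smoothness elsewhere. The zero set of $\sigma$ then contributes an explicit bias. This bias vanishes for the kernels of \cite{PSZ}, which confirms the suggestion made there. For $d=1$ the conditions are necessary among kernels of polynomial growth. We do not claim their necessity for $d\ge2$, nor that of \eqref{I} for kernels of both signs.

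The main tool is a bound, uniform in $n$, on the relative entropy of all increments with respect to a model in which they are exactly conditionally Gaussian. The idea of passing to such a model by contiguity is due to Mykland and Zhang \cite{MZ}, who work with continuous It\^o volatility. We use Girsanov's theorem as in \cite{Le}, and we borrow from Eldan, Mikulincer and Zhai \cite[Section 2.2]{EMZ} a device that turns a difference of diffusion coefficients into a drift. Our additional ingredient is an adapted volatility that tracks $\sigma$ but whose integrated square over each sampling interval is prescribed in advance.

Section~\ref{prel} collects notation and estimates, and Section~\ref{gauss} contains the entropy bound. The limit theorems are in Section~\ref{clt}. We estimate the conditional variance in Section~\ref{var} and give applications in Section~\ref{app}. The longer proofs are completed in Section~\ref{tech}.

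\section{Preliminaries}\label{prel}

We write $\|Y\|_T=\sup_{t\le T}|Y_t|$, and $\ucp$ for convergence in probability in this norm. The maximum norm of a vector is $\|\bx\|$, and $Z$ is a standard normal variable. Further, $\Pi=\PP\otimes ds$ on $\Omega\times[0,T]$, $I_i=((i-1)/n,i/n]$, $N=[nT]$ and $\E_{i-1}=\E[\,\cdot\,|\F_{(i-1)/n}]$. Constants $C$ never depend on $n$ or $i$. By the Kunita--Watanabe inequality, $[\sigma,W]_t=\int_0^t\tilde\sigma_s\,ds$ for a predictable process with $\int_0^T\tilde\sigma_s^2\,ds<\infty$.

By localization we assume that, for some $K\ge2$,
\begin{equation}\label{loc}
|\sigma|\le K,\qquad \int_0^Ta_s^2\,ds\le K,\qquad \sigma=\sigma_0+M+A,\qquad\int_0^T|dA_s|\le K,
\end{equation}
where $M$ is a square integrable martingale. Under \eqref{NV} we also assume $|\sigma|\ge1/K$. To achieve this, let $\tau$ be the first time at which $|\sigma|$ exceeds a large level or, under \eqref{NV}, falls below its reciprocal. Replace $\sigma$ by the process $\sigma^{\tau-}$ stopped just before $\tau$, and by $1$ on $\{\tau=0\}$. The result is a bounded, hence special, semimartingale whose canonical parts have bounded jumps. A second stopping gives \eqref{loc}. All statistics and limits are unchanged on an event of probability close to one. After time $T$ we let $a=0$ and keep $\sigma$ constant.

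With $\Lambda_t=\int_0^ta_s^2\,ds+[M]_t+\int_0^t|dA_s|$, Doob's inequality gives
\begin{equation}\label{osc}
\E\Big[\sup_{s\le r\le t}|\sigma_r-\sigma_s|^2\,\Big|\,\F_s\Big]\le C\,\E[\Lambda_t-\Lambda_s\,|\,\F_s].
\end{equation}
Set
\[
\vs_i=\sigma_{(i-1)/n},\qquad \alpha_i=\sqrt n\,\vs_i(W_{i/n}-W_{(i-1)/n}),\qquad \eta_i^2=\E_{i-1}[\Lambda_{i/n}-\Lambda_{(i-1)/n}].
\]
By \eqref{loc}, \eqref{osc} and the Burkholder--Davis--Gundy (BDG) inequality, for $p\ge2$,
\begin{equation}\label{mom}
\sum_i\E\eta_i^2\le C,\qquad \E_{i-1}|\xi_i-\alpha_i|^2\le C\eta_i^2,\qquad \E_{i-1}|\xi_i|^p\le C_p\min(1,\vs_i^2+\eta_i^2).
\end{equation}

The following representation will handle anticipating values of the volatility. Let $w_0=1/K$ when we work under \eqref{NV} and $w_0=0$ otherwise, and put $J=\{u:w_0\le|u|\le K\}$. Let $\mm$ be Lebesgue measure on $(w_0,K)$ plus a unit mass at $K$; its powers are also denoted by $\mm$. Define $\lambda_K=\gamma_K$ and, for $0<w<K$,
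\[
\lambda_w(dy)=-\partial_w\gamma_w(dy)=w^{-1}(1-y^2/w^2)\,\gamma_w(dy).
\]
Then $\gamma_u=\int\one_{\{w\ge|u|\}}\lambda_w\,\mm(dw)$ for $u\in J\setminus\{0\}$. For $G$ on $\R^d$ and $\bx\in\R^k$ put $G^\bw(\bx)=\int G(\bx,\by)\lambda_\bw(d\by)$, where $\lambda_\bw=\lambda_{w_1}\otimes\dots\otimes\lambda_{w_{d-k}}$. Whenever the integrals converge absolutely,
\begin{equation}\label{rep}
\int G(\bx,\by)\,\gamma_\bu(d\by)=\int\one_{\{\bw\ge|\bu|\}}G^\bw(\bx)\,\mm(d\bw),\qquad\bu\in(J\setminus\{0\})^{d-k},
\end{equation}
with the inequality read coordinatewise. For $k=d$ there is no integration and $G^\bw=G$.

Let $\mathcal C$ be the algebra of smooth functions on $\R$ that are constant near $0$ and bounded together with all their derivatives. Let $\mathcal S$ be the linear span of the kernels $f^{\otimes d}$, $f\in\mathcal C$. By polarization, $\mathcal S$ contains the symmetrization of $f_1\otimes\dots\otimes f_d$ for all $f_l\in\mathcal C$. We pass from $\mathcal S$ to general kernels by the usual \emph{approximation principle} \cite[Proposition 2.2.4]{JP}: if $Y^{n,m}\st Y^{(m)}$ for each $m$, $Y^{(m)}\ucp Y$, and $\lim_m\limsup_n\PP(\|Y^n-Y^{n,m}\|_T>\eps)=0$ for all $\eps>0$, then $Y^n\st Y$.

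\section{Gaussian approximation of the increments}\label{gauss}

We use the variational formula $\Ent(\mu|\nu)=\sup_{f\in C_b}\{\mu(f)-\log\nu(e^f)\}$ for the relative entropy. On $\R$, the supremum can be restricted to a fixed countable family of functions.

\begin{lemma}\label{ent}
Let $B$ be a Brownian motion for a filtration $(\mathcal G_t)_{t\le1}$. Let $b$ be progressively measurable, and let $\varrho$ be adapted and c\`adl\`ag with $1/K\le|\varrho|\le K$. Put $\theta=1/(2K^4)$, $t_k=1-\theta^k$ and
\[
\omega_k=\sup_{t_k\le t\le t_{k+1}}|\varrho_t-\varrho_{t_k}|,\qquad \Gamma=\int_0^1b_t^2\,dt+\sum_{k\ge0}\omega_k^2 .
\]
If $\E\Gamma<\infty$, then the $\mathcal G_0$-conditional law $\mu$ of $Y=\int_0^1b_t\,dt+\int_0^1\varrho_t\,dB_t$ satisfies
\[
\Ent(\mu|\gamma_{\varrho_0})\le C_K\,\E[\Gamma|\mathcal G_0]\quad\text{a.s.}
\]
\end{lemma}

\begin{proof}
Let $c_k=\varrho_{t_k}^2$, $c_{-1}=c_0$ and $\omega_{-1}=0$. Define
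\[
\hat c_k=\frac{c_{k-1}-\theta c_k}{1-\theta},\qquad \hat\varrho_t=\operatorname{sign}(\varrho_t)\sqrt{\hat c_k}\quad\text{for }t\in[t_k,t_{k+1}).
\]
The choice of $\theta$ gives $1/(2K^2)\le\hat c_k\le2K^2$. The process $\hat\varrho$ is adapted, and
\begin{equation}\label{exact}
\int_0^1\hat\varrho_t^2\,dt=\sum_{k\ge0}(\theta^kc_{k-1}-\theta^{k+1}c_k)=\varrho_0^2 .
\end{equation}
Since $\hat c_k-c_k=(c_{k-1}-c_k)/(1-\theta)$, we have $|\varrho-\hat\varrho|\le C(\omega_{k-1}+\omega_k)$ on $[t_k,t_{k+1})$. Each of these intervals has mass $\log(1/\theta)$ for the measure $dt/(1-t)$. Hence
\[
\int_0^1\frac{(\varrho_t-\hat\varrho_t)^2}{1-t}\,dt\le C\Gamma .
\]
Let $g_t=\int_0^t(1-r)^{-1}(\varrho_r-\hat\varrho_r)\,dB_r$ for $t<1$. The It\^o isometry and Fubini's theorem give $\E[\int_0^1g_t^2\,dt|\mathcal G_0]\le C\E[\Gamma|\mathcal G_0]$. Integration by parts gives
\[
(1-t)g_t=\int_0^t(\varrho_r-\hat\varrho_r)\,dB_r-\int_0^tg_r\,dr,
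\]
and the left side has second moment $O(1-t)$. Letting $t\uparrow1$, we obtain
\[
Y=\int_0^1\hat\varrho_t\,(dB_t+h_t\,dt),\qquad h=\frac{b+g}{\hat\varrho},\qquad \E\Big[\int_0^1h_t^2\,dt\,\Big|\,\mathcal G_0\Big]\le C\E[\Gamma|\mathcal G_0].
\]

Let $h^j$ equal $h$ until $\int_0^\cdot h_t^2\,dt$ reaches $j$, and $0$ afterwards. Put
\[
Y_j=\int_0^1\hat\varrho_t\,(dB_t+h^j_t\,dt),\qquad \mathcal E_j=\exp\Big(-\int_0^1h^j_t\,dB_t-\frac12\int_0^1(h_t^j)^2dt\Big).
\]
Under $\mathcal E_j\cdot\PP$, the variable $Y_j$ is the terminal value of a continuous martingale whose terminal bracket is $\varrho_0^2$, by Girsanov's theorem and \eqref{exact}. The associated complex exponential martingales are bounded, so the conditional law of $Y_j$ given $\mathcal G_0$ is $\gamma_{\varrho_0}$ under this measure. Thus $\E[\mathcal E_je^{f(Y_j)}|\mathcal G_0]=\gamma_{\varrho_0}(e^f)$ for $f\in C_b$, and Jensen's inequality yields
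\[
\E[f(Y_j)|\mathcal G_0]-\log\gamma_{\varrho_0}(e^f)\le\frac12\E\Big[\int_0^1h_t^2\,dt\,\Big|\,\mathcal G_0\Big].
\]
Almost surely $Y_j=Y$ for large $j$. Let $j\to\infty$ and take the supremum over $f$.
\end{proof}

Let $\mu_i$ be the conditional law of $\xi_i$ given $\F_{(i-1)/n}$, and let $P_n$ be the law of $(\vs_1,\xi_1,\dots,\vs_N,\xi_N)$ on $(J\times\R)^N$. Define a second law $Q_n$ on this space by its successive conditional distributions. Given the preceding coordinates, $\vs_i$ has the same distribution as under $P_n$ (for a fixed version), while $\xi_i$ has distribution $\gamma_{\vs_i}$.

\begin{proposition}\label{contig}
Under \eqref{NV} and the localization of Section~\ref{prel}, $\sup_n\Ent(P_n|Q_n)<\infty$. Consequently, for all Borel sets $E$,
\begin{equation}\label{transfer}
P_n(E)\le\frac{C}{\log(1/Q_n(E))}.
\end{equation}
\end{proposition}

\begin{proof}
Apply Lemma~\ref{ent} on $I_i$, rescaled to unit length, with $\varrho_t=\sigma_{(i-1+t)/n}$ and $b_t=n^{-1/2}a_{(i-1+t)/n}$. By \eqref{osc}, $\Ent(\mu_i|\gamma_{\vs_i})\le C\eta_i^2$. The variables $\vs_1,\xi_1,\dots,\xi_{i-1},\vs_i$ are $\F_{(i-1)/n}$-measurable. The chain rule and the convexity of the entropy therefore give
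\[
\Ent(P_n|Q_n)\le\sum_i\E\Ent(\mu_i|\gamma_{\vs_i})\le C.
\]
Finally, $P_n(E)\log(1/Q_n(E))\le\Ent(P_n|Q_n)+\log2$.
\end{proof}

Without \eqref{NV} we still have an estimate for a single increment.

\begin{lemma}\label{hell}
Almost surely on $\{\vs_i\ne0\}$, simultaneously for all Borel functions $g$ of polynomial growth,
\[
|\mu_i(g)-\gamma_{\vs_i}(g)|\le C\eta_i\Big(\frac{(\mu_i+\gamma_{\vs_i})(g^2)}{\vs_i^2+\eta_i^2}\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
We may condition on $\{|\vs_i|>\eps\}$. Apply Lemma~\ref{ent} with $K=2$, with $b_t=n^{-1/2}a_{(i-1+t)/n}/\vs_i$, and with $\varrho_t$ the point of $[1/2,2]$ nearest to $\sigma_{(i-1+t)/n}/\vs_i$. By \eqref{osc}, the entropy in the lemma and the conditional probability of $\{Y\ne\xi_i/\vs_i\}$ are both at most $C\eta_i^2/\vs_i^2$. The squared Hellinger distance $\mathsf h^2(\mu,\nu)=\int(\sqrt{d\mu}-\sqrt{d\nu})^2$ is bounded by the entropy and also by the total mass of $|\mu-\nu|$. Hence $\mathsf h^2(\mu_i,\gamma_{\vs_i})\le C\min(1,\eta_i^2/\vs_i^2)$. To conclude, use the Cauchy--Schwarz inequality in the form $|\mu(g)-\nu(g)|^2\le2\mathsf h^2(\mu,\nu)(\mu+\nu)(g^2)$.
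\end{proof}

\section{Stable central limit theorem}\label{clt}

\subsection{The limiting process}

Let $\mathcal W$ be a Gaussian white noise on $[0,T]\times\R$ with intensity $ds\,\gamma_1(dz)$, defined on an extension of the probability space and independent of $\F$. With $\kappa_1(u,f)=\E[f(uZ)Z]$ and $\kappa_3(u,f)=\E[f(uZ)(Z^3-3Z)]$, put
\begin{align*}
\mathbb M(t,f)&=\int_0^t\kappa_1(\sigma_s,f)\,dW_s+\int_0^t\!\!\int_\R\big(f(\sigma_sz)-\gamma_{\sigma_s}(f)-\kappa_1(\sigma_s,f)z\big)\,\mathcal W(ds,dz),\\
\beta_s(f)&=\one_{\{\sigma_s\ne0\}}\,\sigma_s^{-1}\big(a_s\kappa_1(\sigma_s,f)+\tfrac12\tilde\sigma_s\kappa_3(\sigma_s,f)\big),\\
\mathbb G(t,f)&=\mathbb M(t,f)+\int_0^t\beta_s(f)\,ds .
\end{align*}
For indicators of half-lines, $\mathbb M$ is the limiting empirical process of \cite{PSZ}. For smooth $f$ and $\sigma_s\neq0$, Gaussian integration by parts turns $\beta_s(f)$ into the bias of \cite{KP}. Let $H_\bu(x)=\int H(x,\by)\gamma_\bu(d\by)$ for $\bu\in\R^{d-1}$, and define
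\begin{equation}\label{L}
L(H)_t=d\int_{[0,t]^{d-1}}\mathbb G(t,H_\bu)\big|_{\bu=\sigma_\bs}\,d\bs .
\end{equation}

The substitution in \eqref{L} uses a version that is continuous in $(t,\bu)$, which we obtain as follows. With $\rho=\E\int_0^T\gamma_{\sigma_s}\,ds$, Doob's inequality gives $\E\|\mathbb M(\cdot,f)\|_T\le2\|f\|_{L^2(\rho)}$. Bounded linear maps commute with Bochner integrals, so by \eqref{rep} we may take
\[
\mathbb M(t,G_\bu)=\int\one_{\{\bw\ge|\bu|\}}\mathbb M(t,G^\bw)\,\mm(d\bw).
\]
This version is jointly continuous and satisfies
\begin{equation}\label{supM}
\E\sup_{\bu\in J^{d-1}}\|\mathbb M(\cdot,G_\bu)\|_T\le2\int\|G^\bw\|_{L^2(\rho)}\,\mm(d\bw),
\end{equation}
provided the right side is finite. We verify this in the proofs of Theorems~\ref{main} and~\ref{van}. The term involving $\beta$ is defined pathwise, and is continuous by dominated convergence.

Conditionally on $\F$, the process $L(H)$ is Gaussian. Suppose that all the functions $H_\bu$ are even, as is the case when $H$ is even in each argument. Then $\kappa_1$ and $\kappa_3$ vanish, and $L(H)_t$ is conditionally centered with variance
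\begin{equation}\label{V}
V_t=d^2\int_0^t\big(\gamma_{\sigma_s}(h_t^2)-\gamma_{\sigma_s}(h_t)^2\big)\,ds,\qquad h_t=\int_{[0,t]^{d-1}}H_{\sigma_\bs}\,d\bs .
\end{equation}

\subsection{Central limit theorem}

We begin with smooth product kernels. They need a proof because we assume less about $a$ and $\sigma$ than is customary.

\begin{proposition}\label{smooth}
For $H\in\mathcal S$ we have $L^n(H)\st L(H)$, jointly for finitely many kernels. Condition \eqref{NV} is not required.
\end{proposition}

\begin{proof}
Let $d=1$ and $f\in\mathcal C$. Then $L^n(f)_t$ equals
\[
\frac1{\sqrt n}\sum_{i\le nt}\big(f(\alpha_i)-\gamma_{\vs_i}(f)\big)+\frac1{\sqrt n}\sum_{i\le nt}\big(f(\xi_i)-f(\alpha_i)\big)+\sqrt n\Big(\frac1n\sum_{i\le nt}\gamma_{\vs_i}(f)-U(f)_t\Big).
\]
The first term is a sum of martingale differences bounded by $Cn^{-1/2}$. For two functions $f,g$, their conditional covariances add up to $\int_0^t\operatorname{Cov}_{\gamma_{\sigma_s}}(f,g)\,ds+o(1)$. Their conditional covariances with the increments of $W$ add up to $\int_0^t\kappa_1(\sigma_s,f)\,ds+o(1)$. Being $dW$-integrals, they are orthogonal to all bounded martingales orthogonal to $W$. These are the hypotheses of \cite[Theorem IX.7.28]{JS}, which gives joint stable convergence to the processes $\mathbb M(\cdot,f)$.

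For the second term we show in Section~\ref{pbias} that
\begin{equation}\label{bias}
\frac1{\sqrt n}\sum_{i\le nt}\big(f(\xi_i)-f(\alpha_i)\big)\ucp\int_0^t\beta_s(f)\,ds .
\end{equation}
The process $Y_s=\gamma_{\sigma_s}(f)$ is a semimartingale by It\^o's formula. Integration by parts shows that the third term equals
\[
-n^{-1/2}\int_0^{[nt]/n}(\lceil ns\rceil-ns)\,dY_s+O(n^{-1/2}).
\]
It tends to $0$ u.c.p.\ by dominated convergence for stochastic integrals.

For general $d$ we have $U(f^{\otimes d})^n=(U(f)^n)^d+O(1/n)$ and $U(f^{\otimes d})=U(f)^d$. Hence $L^n(f^{\otimes d})\st d\,U(f)^{d-1}\mathbb G(\cdot,f)=L(f^{\otimes d})$, jointly in $f$.
\end{proof}

In the rest of this subsection we assume \eqref{NV} and put $\bar\gamma=\gamma_{2K}$. Then
\begin{equation}\label{dom}
\gamma_w\le C\bar\gamma,\qquad|\lambda_w|\le C\bar\gamma\qquad(1/K\le w\le K).
\end{equation}
Norms $\|\cdot\|_p$ and marginals $\overline G_k$ refer to powers of $\bar\gamma$. For $F$ on $\R^k$ and symmetric $G$ on $\R^d$ set
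\[
[F]_k=\sup_{y>0}y\,\bar\gamma^{\otimes k}(|F|>y)^{1/p_k},\qquad \|G\|_*=\|\overline G_1\|_2+\sum_{k=2}^d[\overline G_k]_k .
\]
Note that $\|G\|_1\le\|G\|_*\le d\|G\|_2$ and $\|G+G'\|_*\le2\|G\|_*+2\|G'\|_*$. Let $\nu_i=\delta_{\xi_i}-\gamma_{\vs_i}$. For a deterministic set $D\subset\{1,\dots,N\}$ define
\[
S^D_t(F)=\sum_{\bi\in\A^n_t(k)\cap D^k}\nu_{i_1}\otimes\dots\otimes\nu_{i_k}(F).
\]

\begin{lemma}\label{deg}
Uniformly in $D$,
\[
\E_{Q_n}\|S^D(F)\|_T\le C\min\big(n^k\|F\|_1,\;n^{k/2}\|F\|_2\big).
\]
For $k\ge2$, the left side is also at most $Cn^{k-1/2}[F]_k$.
\end{lemma}

\begin{proof}
By \eqref{dom} and successive conditioning, the $Q_n$-law of any $l$ distinct $\xi_i$ is at most $C^l\bar\gamma^{\otimes l}$. Since $|\nu_i|\le\delta_{\xi_i}+C\bar\gamma$, the first bound follows.

Under $Q_n$, the sequence $S^D_{j/n}(F)$ is a martingale. Its increment at $j\in D$ is $\nu_j(g_j)$, where $g_j(y)=S^D_{(j-1)/n}(F(\cdot,y))$ is a sum of order $k-1$. By \eqref{dom},
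\[
\E_{Q_n}\nu_j(g_j)^2\le C\int\E_{Q_n}g_j(y)^2\,\bar\gamma(dy).
\]
Induction on $k$ and Doob's inequality give the second bound.

For the last bound let $b=[F]_k$ and $y=bn^{k-1/2}$. As $1<p_k<2$ and $(k-\frac12)p_k=k$,
\[
\|F\one_{\{|F|>y\}}\|_1\le Cb^{p_k}y^{1-p_k}=Cbn^{-1/2},\qquad \|F\one_{\{|F|\le y\}}\|_2^2\le Cb^{p_k}y^{2-p_k}=Cb^2n^{k-1}.
\]
Apply the first two bounds to these two parts.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Assume \eqref{NV}. Let $H$ be a symmetric Borel function that satisfies \eqref{I} for every $u>0$. Then
\[
\sqrt n\,\big(U(H)^n-U(H)\big)\st L(H).
\]
\end{theorem}

\begin{proof}
(i) \emph{Approximation.} As $R\to\infty$, the $k$th marginal of $|H|\one_{\{|H|>R\}}$ decreases to $0$ almost everywhere and is dominated by $\overline H_k$. For $k=1$ it therefore tends to $0$ in $L^2$. For $k\ge2$ it tends to $0$ in $[\,\cdot\,]_k$: large $y$ are controlled by \eqref{I} with $u=2K$, small $y$ trivially, and the remaining $y$ by convergence in measure. The bounded kernel $H\one_{\{|H|\le R\}}$ is an $L^2$-limit of elements of $\mathcal S$. Hence there are $H_m\in\mathcal S$ with $\|H-H_m\|_*\to0$.

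By Proposition~\ref{smooth} and the approximation principle, it remains to show that $L^n(G)$ and $L(G)$ are small in probability, uniformly in $n$, when $\|G\|_*$ is small. Write $L^n(G)=\Theta^n(G)+R^n(G)$ with
\[
\Theta^n(G)_t=\sqrt n\binom nd^{-1}\sum_{\bi\in\A^n_t(d)}\big(G(\xi_\bi)-\gamma_{\vs_\bi}(G)\big).
\]

(ii) \emph{The term $\Theta^n$.} Insert $\delta_{\xi_i}=\nu_i+\gamma_{\vs_i}$ in each argument of $G$. By symmetry and \eqref{rep}, the last sum equals
\begin{equation}\label{hoeff}
\sum_{k=1}^d\ \sum_{\bj\in\A^n_t(d-k)}\int\one_{\{\bw\ge|\vs_\bj|\}}\,S_t^{D(\bj)}(G^\bw)\,\mm(d\bw),
\end{equation}
where $D(\bj)$ is the set of indices that do not occur in $\bj$. The anticipating variables $\vs_\bj$ enter only through the indicator, which we bound by $1$. By \eqref{dom}, $|G^\bw|\le C\overline G_k$. Lemma~\ref{deg} therefore gives
\[
\E_{Q_n}\|\Theta^n(G)\|_T\le Cn^{1/2-d}\sum_{k=1}^dn^{d-k}n^{k-1/2}\|G\|_*\le C\|G\|_* .
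\]
By Markov's inequality and \eqref{transfer}, $\sup_n\PP(\|\Theta^n(G)\|_T>\eps)\to0$ as $\|G\|_*\to0$.

(iii) \emph{The term $R^n$.} By \eqref{rep} and \eqref{dom}, the function $\bu\mapsto\gamma_\bu(G)$ is bounded and Lipschitz on $J^d$, with both constants at most $C\|G\|_1$. The term $R^n(G)$ is $\sqrt n$ times the error of a Riemann sum for this function. Diagonal terms, boundary terms and the normalization contribute $O(n^{-1/2}\|G\|_1)$. Hence, by \eqref{osc} and \eqref{mom},
\[
\E\|R^n(G)\|_T\le C\|G\|_1\Big(1+n^{-1/2}\sum_{i\le N}\E\eta_i\Big)\le C\|G\|_* .
\]

(iv) \emph{The limit.} Since $\rho\le C\bar\gamma$, the right side of \eqref{supM} is at most $C\|\overline G_1\|_2$. Also $|\beta_s(G_\bu)|\le C(|a_s|+|\tilde\sigma_s|)\|\overline G_1\|_2$. Thus $L(G)$ is well defined and $\E\|L(G)\|_T\le C\|G\|_*$.
\end{proof}

\subsection{Necessity of the integrability condition}\label{secnec}

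Fix $u>0$. In this subsection and in Section~\ref{plow}, marginals and the quantities $[\,\cdot\,]_k$ refer to $\gamma=\gamma_u$ in place of $\bar\gamma$. Let $Y^j_i$, $j\le d$, $i\ge1$, be independent with law $\gamma$, and write $Y_\bi=(Y^1_{i_1},\dots,Y^d_{i_d})$. For $G\ge0$ and an integer $l\ge1$ put
\[
\Delta_l(G)=l^{1/2-d}\max_{i_1\le l}\sum_{i_2,\dots,i_d\le l}G(Y_\bi).
\]
The next lemma is proved in Section~\ref{plow} by the second moment method.

\begin{lemma}\label{low}
For $\eps\in(0,1]$ there is $c=c(\eps,d)>0$ with the following property. Let $G\ge0$ be symmetric with $[\overline G_j]_j\le1$ for $1\le j\le d$. If $y^{p_k}\gamma^{\otimes k}(\overline G_k>y)\ge\eps$ for some $k$ and $y>0$, then $\PP(\Delta_l(G)\ge c)\ge c$ for $l=\lceil y^{p_k/k}\rceil$.
\end{lemma}

\begin{theorem}\label{nec}
Let $H\ge0$ be a symmetric Borel function with $\gamma_u^{\otimes d}(H)<\infty$, and let $X=uW$. If $L^n(H)$ converges in law along the integers to a continuous process, then \eqref{I} holds.
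\end{theorem}

\begin{proof}
We may assume that $H$ is not almost everywhere zero. The $\xi_i$ are independent with law $\gamma$, and the largest jump of $L^n(H)$ tends to $0$ in probability. Take $n=\lceil dl/T\rceil$ and keep only the summands with one index in each of $d$ consecutive blocks of length $l$. Since $H\ge0$, we get $\Delta_l(H)\to0$ in probability. In particular, $(\Delta_l(H))_{l\ge1}$ is tight.

Let $b_R=\max_j[\overline{(H\wedge R)}_j]_j\in(0,\infty)$. Lemma~\ref{low}, applied to $(H\wedge R)/b_R$ with $\eps=1/2$, provides an $l$ with $\PP(\Delta_l(H)\ge cb_R)\ge c$. By tightness, $b_R$ is bounded in $R$. By monotone convergence, $b=\max_j[\overline H_j]_j$ is finite. If one of the tail conditions in \eqref{I} failed, Lemma~\ref{low} would apply to $H/b$ with a fixed $\eps$ and arbitrarily large $y$. This would contradict $\Delta_l(H)\to0$.

It remains to show that $\overline H_1\in L^2(\gamma)$. With $D=\{1,\dots,N\}$, Hoeffding's decomposition reads
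\[
\sum_{\bi\in\A^n_T(d)}\big(H(\xi_\bi)-\gamma^{\otimes d}(H)\big)=\sum_{k=1}^d\binom{N-k}{d-k}S^D_T(\overline H_k).
\]
Here $P_n=Q_n$, and Lemma~\ref{deg} holds with $\gamma$ in place of $\bar\gamma$. For $k\ge2$, the function $\overline H_k$ is the sum of a bounded function and one with arbitrarily small $[\,\cdot\,]_k$. So $S_T^D(\overline H_k)=o_\PP(n^{k-1/2})$. It follows that $n^{-1/2}\sum_{i\le N}(\overline H_1(\xi_i)-\gamma(\overline H_1))$ is tight. By the converse to the classical central limit theorem, the summands have finite variance.
\end{proof}

For example, let $H(x,y)=|x-y|^{-r}\one_{\{x\ne y\}}$ with $0<r<1$. The conclusion of Theorem~\ref{main} holds in all models satisfying \eqref{NV} if and only if $r<3/4$.

\subsection{Vanishing volatility}

Where $\sigma=0$, the rescaled increments are close to $a_s/\sqrt n$. The behavior of $H$ at the coordinate hyperplanes must therefore matter. For $\bx\in\R^d$ let $\mathcal V_\bx=\{\bv:v_k=0\text{ whenever }x_k\ne0\}$. We impose two conditions.
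\begin{itemize}
\item[(Z1)] There are $C,q\ge0$ with $|H(\bx)-H(0,x_2,\dots,x_d)|\le C|x_1|(1+\|\bx\|)^q$ for all $\bx$.
\item[(Z2)] For all $\bx$ and $\bv\in\mathcal V_\bx$, the quotient $(H(\bx+r\bv')-H(\bx))/r$ has a limit $H'(\bx;\bv)$ as $r\downarrow0$ and $\bv'\to\bv$ in $\mathcal V_\bx$.
\end{itemize}
For symmetric $H$, condition (Z1) implies polynomial growth. Condition (Z2) is empty when $\bx$ has no zero coordinate. With $a^0=a\one_{\{\sigma=0\}}$ put
\[
B(H)_t=\int_{[0,t]^d}\int H'(\bx;a^0_\bs)\,\gamma_{\sigma_\bs}(d\bx)\,d\bs .
\]

\begin{theorem}\label{van}
Let $H$ be a symmetric Borel function satisfying {\rm(Z1)} and {\rm(Z2)}. Then, without assumption \eqref{NV},
\[
\sqrt n\,\big(U(H)^n-U(H)\big)\st L(H)+B(H).
\]
\end{theorem}

The proof is given in Section~\ref{pvan}. Every $C^1$ kernel with polynomially growing derivatives satisfies (Z1) and (Z2). If it is also even in each argument, then $\partial_kH=0$ on $\{x_k=0\}$, and so $B(H)=0$. Thus Theorem 4.4 of \cite{PSZ} remains true for every semimartingale volatility, vanishing or not.

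For $d=1$ and $H$ of polynomial growth, (Z1) and (Z2) say that $H$ has finite one-sided derivatives at $0$. This is necessary for convergence in all models. Indeed, for $X_t=\pm t$,
\[
L^n(H)_T=T\sqrt n\,\big(H(\pm n^{-1/2})-H(0)\big)+o(1),
\]
and $n$ runs through the reals.

\section{Estimation of the conditional variance}\label{var}

We use a variant of the estimator in \cite[Section 5]{PSZ} that avoids repeated indices. Put $\nabla_jH(\bi)=H(\xi_j,\xi_\bi)-H(\xi_{j+1},\xi_\bi)$ and
\[
V_t^n=\frac{d^2}{2n^{2d-1}}\sum_{j,\bi,\bi'}\nabla_jH(\bi)\,\nabla_jH(\bi').
\]
The sum runs over all $j\in\mathbb N$ and $\bi,\bi'\in\mathbb N^{d-1}$ such that $j$, $j+1$ and the coordinates of $\bi,\bi'$ are $2d$ distinct elements of $\{1,\dots,[nt]\}$.

\begin{theorem}
Assume \eqref{NV}, and let the symmetric kernel $H$ belong to $L^2(\gamma_u^{\otimes d})$ for all $u>0$. Then $V^n_t$ converges in probability to the variable $V_t$ of \eqref{V}. If all $H_\bu$ are even and $V_t>0$ a.s., then $L^n(H)_t/|V^n_t|^{1/2}$ converges in law to $\mathcal N(0,1)$.
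\end{theorem}

\begin{proof}
Both $V^n_t$ and $V_t$ are quadratic forms in $H$. By \eqref{dom} and the Cauchy--Schwarz inequality, the associated bilinear forms satisfy
\[
\E_{Q_n}|V_t^n(G,G')|\le C\|G\|_2\|G'\|_2,\qquad |V_t(G,G')|\le C\|G\|_2\|G'\|_2 .
\]
By \eqref{transfer} and density, it suffices to consider $G=f^{\otimes d}$ and $G'=g^{\otimes d}$ with $f,g\in\mathcal C$. Up to $O(1/n)$, the form $V^n_t(G,G')$ then equals
\[
d^2\big(U(f)^n_tU(g)^n_t\big)^{d-1}\,\frac1{2n}\sum_{j<[nt]}\big(f(\xi_j)-f(\xi_{j+1})\big)\big(g(\xi_j)-g(\xi_{j+1})\big).
\]
In $n^{-1}\sum_jf(\xi_j)g(\xi_{j+1})$ we may replace $g(\xi_{j+1})$ by $\gamma_{\vs_{j+1}}(g)$, then by $\gamma_{\vs_j}(g)$, and finally $f(\xi_j)$ by $\gamma_{\vs_j}(f)$. This is justified by \eqref{osc}, \eqref{mom} and the orthogonality of martingale differences. The limit is therefore $\int_0^t\gamma_{\sigma_s}(f)\gamma_{\sigma_s}(g)\,ds$. Together with Proposition~\ref{smooth}, this proves the first claim. The second follows from Theorem~\ref{main}, because the convergence there is stable.
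\end{proof}

\section{Statistical applications}\label{app}

\subsection{Gini's mean difference}

The kernel $H(x,y)=|x-y|$ satisfies (Z1) and (Z2), and all $H_u$ are even. It therefore need not be replaced by an even kernel, as was done in \cite[Section 6.1]{PSZ}. For $y\ne0$ we have $H'((0,y);(v,0))=-v\operatorname{sign}(y)$, which has Gaussian mean zero. Also $H'(\mathbf 0;\bv)=|v_1-v_2|$. Theorem~\ref{van} gives, for every semimartingale volatility,
\[
L^n(H)_t\st L(H)_t+\int_{[0,t]^2}|a_{s_1}-a_{s_2}|\,\one_{\{\sigma_{s_1}=\sigma_{s_2}=0\}}\,d\bs,
\]
where $L(H)_t$ is conditionally $\mathcal N(0,V_t)$.

\subsection{The Wilcoxon statistic}

Let $T=1$, let $n$ be an integer, and put $H(x,y)=\one_{\{|x|\le|y|\}}$. The change-point statistic of \cite[Section 6.3]{PSZ} and its limit are
\[
\mathrm{WL}^n_t=\frac1{n^2}\sum_{i\le nt<j\le n}H(\xi_i,\xi_j),\qquad \mathrm{WL}_t=\int_0^t\!\!\int_t^1\gamma_{\sigma_\bs}(H)\,ds_2\,ds_1 .
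\]

\begin{proposition}
Assume \eqref{NV}, and let $\psi_u(x)=\gamma_u([-|x|,|x|])$. Then, as processes in $t$,
\[
\sqrt n\,(\mathrm{WL}^n_t-\mathrm{WL}_t)\st\int_0^t\mathbb G(1,\psi_u)\big|_{u=\sigma_s}\,ds-\int_0^1\mathbb G(t,\psi_u)\big|_{u=\sigma_s}\,ds .
\]
If $|\sigma|$ is constant in time, the limit is $12^{-1/2}$ times a standard Brownian bridge.
\end{proposition}

\begin{proof}
We show that, for every bounded Borel kernel $H$, the limit is
\[
\int_t^1\mathbb G(t,H(\cdot,\gamma_u))\big|_{u=\sigma_s}ds+\int_0^t\big\{\mathbb G(1,H(\gamma_u,\cdot))-\mathbb G(t,H(\gamma_u,\cdot))\big\}\big|_{u=\sigma_s}ds,
\]
where a measure in an argument means integration. For the Wilcoxon kernel, $H(\cdot,\gamma_u)=1-\psi_u$ and $H(\gamma_u,\cdot)=\psi_u$. Moreover $\psi_u(uZ)$ is uniform on $[0,1]$. This gives both assertions.

For finite sums of kernels $f\otimes g$ with $f,g\in\mathcal C$, the claim follows from Proposition~\ref{smooth}. Such sums are dense in $L^2(\bar\gamma^{\otimes2})$, so we must control a bounded remainder $G$ with small $\|G\|_2$. The Riemann error and the limit are handled as in steps (iii) and (iv) of the proof of Theorem~\ref{main}. Under $Q_n$, expand $\delta_{\xi_i}\otimes\delta_{\xi_j}$ as in step (ii). In the two terms with one factor $\nu$, dominate the other factor by $C\bar\gamma$. Lemma~\ref{deg} then bounds the expected supremum of the normalized sum by $C\|G\|_2$.

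The remaining term is $n^{-3/2}S_{[nt]}$, where $S_l=\sum_{j>l}\nu_j(g_l)$ and $g_l(y)=\sum_{i\le l}\nu_i(G(\cdot,y))$. Two applications of Burkholder's inequality give
\[
\E_{Q_n}S_l^4\le Cn^2\int\E_{Q_n}g_l(y)^4\,\bar\gamma(dy)\le Cn^4\|G\|_\infty^4 .
\]
Thus $\E_{Q_n}\max_l|S_l|\le Cn^{5/4}\|G\|_\infty=o(n^{3/2})$. We conclude by \eqref{transfer} and the approximation principle.
\end{proof}

In particular, under the hypothesis of constant volatility, $\sqrt{12n}\,\sup_t|\mathrm{WL}^n_t-\frac12t(1-t)|$ converges in law to the Kolmogorov distribution.

\section{Proofs of some technical results}\label{tech}

\subsection{Proof of (\ref{bias})}\label{pbias}

Let $e_i=\xi_i-\alpha_i$, so that $\sum_i\E e_i^2\le C$. By Taylor's formula and Doob's inequality, we may replace the left side of \eqref{bias} by $n^{-1/2}\sum_{i\le nt}\E_{i-1}[f'(\alpha_i)e_i]$. Here
\[
e_i=\sqrt n\int_{I_i}a_s\,ds+\sqrt n\int_{I_i}(\sigma_s-\vs_i)\,dW_s,\qquad \sigma=\sigma_0+\int_0^\cdot\tilde\sigma_s\,dW_s+M^\perp+A,
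\]
where $M^\perp$ is a square integrable martingale orthogonal to $W$. By the BDG inequality, $A$ contributes at most $Cn^{-1/2}\E\int_0^T|dA_s|$ in expected supremum norm.

The contribution of $M^\perp$ is zero. Indeed,
\[
f'(\alpha_i)=\E_{i-1}f'(\alpha_i)+\int_{I_i}\phi_s\,dW_s,\qquad\phi_s=\sqrt n\,\vs_i\,\E[f''(\alpha_i)|\F_s].
\]
The increments of the bounded martingale $\phi$ on $I_i$ are again $dW$-integrals. Hence $\E_{i-1}[\phi_s(M_s^\perp-M^\perp_{(i-1)/n})]=0$ for $s\in I_i$, and the It\^o isometry gives the claim.

What remains is
\[
\Psi^n_t(a,\tilde\sigma)=\sum_{i\le nt}\E_{i-1}\Big[f'(\alpha_i)\Big(\int_{I_i}a_s\,ds+\int_{I_i}\int_{(i-1)/n}^s\tilde\sigma_r\,dW_r\,dW_s\Big)\Big].
\]
Keep $\sigma$ and the $\alpha_i$ fixed, and regard $\Psi^n$ as a linear function of an arbitrary progressively measurable pair $(a,\tilde\sigma)$ in $L^2(\Pi)$. By the Cauchy--Schwarz inequality, $\E\|\Psi^n\|_T\le C\|(a,\tilde\sigma)\|_{L^2(\Pi)}$. The same bound holds for
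\[
\Psi_t(a,\tilde\sigma)=\int_0^t\!\!\int f'(\sigma_sz)\big(a_s+\tfrac12\tilde\sigma_s(z^2-1)\big)\,\gamma_1(dz)\,ds .
\]
For bounded adapted step processes on a deterministic partition, $\Psi^n$ is a Riemann sum for $\Psi$, except for boundedly many summands of size $O(1/n)$. Such processes are dense, so $\Psi^n\ucp\Psi$ in general. Gaussian integration by parts and $f'(0)=0$ show that $\Psi_t=\int_0^t\beta_s(f)\,ds$.\qed

\subsection{Proof of Lemma \ref{low}}\label{plow}

Let $E=\{\overline G_k>y\}$. We have $\eps\le y^{p_k}\le l^k\le2^dy^{p_k}/\eps$. Therefore
\begin{equation}\label{E}
l^k\gamma^{\otimes k}(E)\le2^d/\eps,\qquad\int_E\overline G_k\,d\gamma^{\otimes k}\ge\eps y^{1-p_k}\ge\eps l^{-1/2}.
\end{equation}
For $R\ge1$ define
\[
F(\bx)=G(\bx)\,\one_E(x_1,\dots,x_k)\prod_{\emptyset\ne S\subset\{1,\dots,d\}}\one\{\overline G_{|S|}(\bx_S)\le Rl^{|S|-1/2}\}.
\]
Since $[\overline G_j]_j\le1$, a factor with $|S|=j$ removes mass at most $CR^{1-p_j}l^{-1/2}$. So we can fix $R=R(\eps,d)$ such that
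\[
\Sigma=l^{1/2-d}\sum_{i_1,\dots,i_d\le l}F(Y_\bi)\quad\text{satisfies}\quad\E\Sigma=l^{1/2}\gamma^{\otimes d}(F)\ge\eps/2 .
\]
Let $F_S$ be the marginal of $F$ on the coordinates in $S\ne\emptyset$. By construction, $F_S\le Rl^{|S|-1/2}$. Group the pairs $(\bi,\bi')$ according to the set $S$ of positions at which they agree. This gives
\[
\E\Sigma^2\le(\E\Sigma)^2+\sum_{S\ne\emptyset}l^{1-|S|}\gamma^{\otimes|S|}(F_S^2)\le(\E\Sigma)^2+2^dR\,\E\Sigma .
\]
By the Paley--Zygmund inequality, $\PP(\Sigma\ge\eps/4)\ge2c_1$ for some $c_1=c_1(\eps,d)>0$.

Let $\mathcal N$ be the number of tuples $(i_1,\dots,i_k)\in\{1,\dots,l\}^k$ with $(Y^1_{i_1},\dots,Y^k_{i_k})\in E$. By \eqref{E}, $\PP(\mathcal N>2^d/(c_1\eps))\le c_1$. Since $\Sigma\le\mathcal N\Delta_l(G)$, we get $\Delta_l(G)\ge2^{-d-2}c_1\eps^2$ with probability at least $c_1$.\qed

\subsection{Proof of Theorem \ref{van}}\label{pvan}

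We separate the increments that start at very small volatility. Put
\[
\chi_i=\one_{\{|\vs_i|\le n^{-1/2}\}},\qquad\xi_i'=(1-\chi_i)\xi_i,\qquad\vs_i'=(1-\chi_i)\vs_i,\qquad v_i=\sqrt n\,\chi_i\xi_i .
\]
Let $\mu_i'$ be the conditional law of $\xi'_i$ given $\F_{(i-1)/n}$. For $\eps>0$ let $b_i=\one_{\{n^{-1/2}<|\vs_i|\le\eps\}}$ and $\vartheta(\eps)=\Pi(0<|\sigma|\le\eps)$. Note that $\vartheta(\eps)\to0$ as $\eps\to0$. To an array $(y_i)$ we associate the process $y^n_s=y_{\lceil ns\rceil}$.

\begin{lemma}\label{zero}
The processes $r^n_s=\sqrt n\,|\sigma_s-\vs'_{\lceil ns\rceil}|$ and $v^n$ are bounded in $L^2(\Pi)$. In $\Pi$-measure, $r^n\one_{\{\sigma=0\}}\to0$ and $v^n\to a^0$. Moreover, $\limsup_n\int b^n\,d\Pi\le\vartheta(\eps)$.
\end{lemma}

\begin{proof}
For $s\in I_i$ let $O^n(Y)_s=\sqrt n\sup_{t\in I_i}|Y_t-Y_{(i-1)/n}|$. For square integrable martingales and for processes of integrable variation, respectively,
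\[
\|O^n(Y)\|^2_{L^2(\Pi)}\le4\E[Y]_T,\qquad\|O^n(Y)\|_{L^1(\Pi)}\le n^{-1/2}\,\E\int_0^T|dY_s|.
\]
Split $M=M^c+M^d$ into its continuous and purely discontinuous parts. The latter is an $L^2$-limit of martingales of integrable variation. Hence $O^n(M^d+A)\to0$ in measure.

Let $M^\eps=\int_0^\cdot\one_{\{|\sigma_{s-}|\le\eps\}}\,dM^c_s$. The occupation times formula \cite[Chapter IV]{Pr} shows that $\int_0^T\one_{\{\sigma_{s-}=0\}}\,d[M^c]_s=0$. So $\E[M^\eps]_T\to0$ as $\eps\to0$. The martingale $M^c-M^\eps$ is constant near every zero of $\sigma$ at which $\sigma$ is continuous, because its bracket is. It follows that $O^n(\sigma)\to0$ in measure on $\{\sigma=0\}$. By \eqref{osc}, $O^n(\sigma)$ is bounded in $L^2(\Pi)$.

We have $r^n\le1+O^n(\sigma)$, and $r^n\le\sqrt n|\vs^n|\le O^n(\sigma)$ on $\{\sigma=0\}$. This proves the claims about $r^n$. Since $\vs^n\to\sigma$ $\Pi$-a.e., it also shows that $\chi^n\to\one_{\{\sigma=0\}}$ in measure, and gives the claim about $b^n$.

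By \eqref{mom}, $\E v_i^2\le C(1+n\E\eta_i^2)$, so $v^n$ is bounded in $L^2(\Pi)$. Finally,
\[
v_i=\chi_i\,n\int_{I_i}a_s\,ds+\chi_i\,n\int_{I_i}\sigma_s\,dW_s .
\]
The first part converges to $a^0$ in measure by Lebesgue's differentiation theorem. By the BDG inequality, the $L^1(\Pi)$-norm of the second part is at most $C\int\chi^n(\sqrt n|\vs^n|+O^n(\sigma))\,d\Pi$. The integrand tends to $0$ in measure and is bounded in $L^2(\Pi)$, so the integral tends to $0$.
\end{proof}

Let $\ell=(\delta_0+\gamma_K)/2$, so that $\gamma_u\ll\ell$ for all $u$. Call a sequence $(F_m)$ of Borel functions on $\R^k$ \emph{null} if it has a common polynomial bound and tends to $0$ $\ell^{\otimes k}$-almost everywhere.

\begin{lemma}\label{null}
For each $l\le k$ let $(\pi^l_i)_i$ be one of the arrays $(\delta_{\xi'_i})_i$, $(\mu'_i)_i$, $(\gamma_{\vs'_i})_i$. If $(F_m)$ is null, then
\[
\lim_m\limsup_n\ n^{-k}\sum_{\bi\in\A^n_T(k)}\E\big[\pi^1_{i_1}\otimes\dots\otimes\pi^k_{i_k}(|F_m|)\big]=0 .
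\]
\end{lemma}

\begin{proof}
By \eqref{mom} and $|F|\le|F|\wedge R+F^2/R$, we may assume $0\le F_m\le1$. Inserting the factor $\prod_l(1-b_{i_l})$ changes the upper limit in $n$ by at most $C\vartheta(\eps)$. On $\{b_i=0\}$, either all three measures equal $\delta_0$, or $\chi_i=0$ and $|\vs_i|>\eps$. By Lemma~\ref{hell}, every $\F_{(i-1)/n}$-measurable random function $g:\R\to[0,1]$ therefore satisfies
\[
(1-b_i)\,\E_{i-1}\pi^l_i(g)\le C_\eps\big(\ell(g)+\eta_i\big).
\]
Apply this successively for $i=i_k,\dots,i_1$. Each modified summand is then at most $C_\eps(\ell^{\otimes k}(F_m)+\sum_l\E\eta_{i_l})$. Since $n^{-1}\sum_{i\le N}\E\eta_i\to0$, we conclude by letting $n\to\infty$, then $m\to\infty$, then $\eps\to0$.
\end{proof}

Let $\widetilde L^n(H)$ be $L^n(H)$ with each $\xi_i$ replaced by $\xi'_i$. Steps (i)--(v) below show that $\widetilde L^n(H)\st L(H)$. Step (vi) shows that $L^n(H)-\widetilde L^n(H)\ucp B(H)$.

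\medskip
(i) \emph{Approximation.} For $f\in\mathcal C$ we have $|f(\xi_i)-f(\xi'_i)|\le Cv_i^2/n$, because $f'(0)=0$. By Lemma~\ref{zero}, Proposition~\ref{smooth} therefore holds for $\widetilde L^n$ as well.

Let $\mathsf P_k$ be the operator that sets the $k$th argument to zero. Then $H=\sum_SH_S$, where $H_S=\prod_{k\in S}(\mathrm{Id}-\mathsf P_k)\prod_{k\notin S}\mathsf P_kH$ depends only on $\bx_S$. The function $H_\emptyset$ is constant. For $S\ne\emptyset$, (Z1) gives
\[
|H_S|\le g_S,\qquad g_S(\bx_S):=C\min_{k\in S}|x_k|\,(1+\|\bx_S\|)^q .
\]
By Lusin's theorem, $H_S$ is a Lebesgue-a.e.\ limit of continuous functions that are bounded by $g_S$ and have compact support in $(\R\setminus\{0\})^S$. Approximate each of these uniformly, within a fixed compact subset of $(\R\setminus\{0\})^S$, by finite sums of products of functions in $C_c^\infty(\R\setminus\{0\})$. This gives approximations that are bounded by $2g_S$ and converge to $H_S$ $\ell^{\otimes S}$-a.e. Summing over $S$ and symmetrizing, we obtain $H_m\in\mathcal S$ such that $G_m=H-H_m$ is null and satisfies (Z1) uniformly in $m$.

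By the approximation principle it suffices to prove
\begin{equation}\label{goal}
\lim_m\E\|L(G_m)\|_T=0,\qquad\lim_m\limsup_n\E\|\widetilde L^n(G_m)\|_T=0 .
\end{equation}

(ii) \emph{The limit.} Let $G$ be symmetric and satisfy (Z1). We have $\lambda_w(\R)=0$ for $w<K$, and
\[
\int(1+|y|)^q|\lambda_w|(dy)\le C/w,\qquad\int|y|(1+|y|)^q|\lambda_w|(dy)\le C .
\]
Apply (Z1) in the coordinate with the smallest $w_l$. This yields
\begin{equation}\label{Gw}
|G^\bw(\bx)|\le C(1+\|\bx\|)^q\,\frac{\min_lw_l}{\prod_lw_l}\le C(1+\|\bx\|)^q\prod_lw_l^{1/d-1}.
\end{equation}
The right side is $\mm$-integrable. Also by (Z1), the left side of \eqref{rep} is continuous in each $u_l$ at $0$. Hence \eqref{rep} extends to all $\bu\in[-K,K]^{d-k}$, and the right side of \eqref{supM} is finite.

For fixed $\bw$ the sequence $(G_m^\bw)$ is null, because $\lambda_w\ll\ell$. By dominated convergence, the right side of \eqref{supM} tends to $0$ for $G=G_m$. Since $\kappa_1$ and $\kappa_3$ vanish on constants, (Z1) gives $|\beta_s(G_\bu)|\le C(|a_s|+|\tilde\sigma_s|)$. Moreover, $\beta_s((G_m)_\bu)\to0$ for all $s$ and $\bu$. So $L(H)$ is well defined, and the first part of \eqref{goal} holds.

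For the second part, write $G=G_m$ and replace the arguments by Gaussian laws one at a time:
\begin{equation}\label{tele}
G(\xi'_\bi)-\gamma_{\vs'_\bi}(G)=\sum_{k=1}^d\Big\{(\delta_{\xi'_{i_k}}-\mu'_{i_k})(g_{\bi,k})+(\mu'_{i_k}-\gamma_{\vs'_{i_k}})(g_{\bi,k})\Big\},
\end{equation}
where
\[
g_{\bi,k}(x)=\int G(\xi'_{i_1},\dots,\xi'_{i_{k-1}},x,\by)\,\gamma_{\vs'_{i_{k+1}}}\otimes\dots\otimes\gamma_{\vs'_{i_d}}(d\by).
\]

(iii) \emph{The first term in \eqref{tele}.} Represent $g_{\bi,k}$ by \eqref{rep}, and fix $\bw$ and all indices except $i_k$. The indicator does not depend on $i_k$, and we bound it by $1$. The sum over $i_k$ is then a partial sum of the martingale differences
\[
(\delta_{\xi'_j}-\mu'_j)\big(G^\bw(\xi'_{i_1},\dots,\xi'_{i_{k-1}},\cdot)\big),\qquad j>i_{k-1}.
\]
By the Doob and Cauchy--Schwarz inequalities, the contribution to $\E\|\widetilde L^n(G_m)\|_T$ is at most
\[
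C\int\Big(n^{-k}\sum_{\bi\in\A^n_T(k)}\E\,G_m^\bw(\xi'_\bi)^2\Big)^{1/2}\mm(d\bw).
\]
By Lemma~\ref{null} and the domination \eqref{Gw}, this vanishes as $n\to\infty$ and then $m\to\infty$.

(iv) \emph{The second term in \eqref{tele}.} Let $j=i_k$. The term is zero if $\chi_j=1$, and we then put $z_\bi=0$. Otherwise Lemma~\ref{hell}, which holds pathwise, bounds it by $C\eta_jz_\bi$, where
\[
z_\bi^2=\frac{(\mu_j'+\gamma_{\vs_j'})\big((g_{\bi,k}-g_{\bi,k}(0))^2\big)}{\vs_j^2+\eta_j^2}.
\]
By \eqref{mom} and the Cauchy--Schwarz inequality, the contribution to $\E\|\widetilde L^n(G_m)\|_T$ is at most $C(n^{-d}\sum_\bi\E z_\bi^2)^{1/2}$.

By (Z1) and \eqref{mom}, $z_\bi\le C(1+\sum_{l<k}|\xi_{i_l}|)^q$, which is bounded in $L^4$. So the tuples with $b_j=1$ contribute at most $C\vartheta(\eps)^{1/2}$ to $\limsup_nn^{-d}\sum_\bi\E z_\bi^2$. For the other nonzero terms the denominator exceeds $\eps^2$. By Jensen's inequality, Lemma~\ref{null} applies to their numerators, with the null sequence $(G_m-\mathsf P_kG_m)^2$. Let $n\to\infty$, $m\to\infty$ and $\eps\to0$, in this order.

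(v) \emph{The Riemann error.} Let $\phi_m(\bu)=\gamma_\bu(G_m)$ on $[-K,K]^d$. By the bounds on $\lambda_w$ in step (ii), these functions are uniformly Lipschitz. They tend to $0$ pointwise, hence uniformly. On $\{|u_k|\ge\eps\}$ the derivatives $\partial_k^2\phi_m$ are uniformly bounded. Interpolation gives
\[
\delta_m(\eps):=\max_k\sup_{|u_k|\ge\eps}|\partial_k\phi_m(\bu)|\longrightarrow0 .
\]
The part of $\widetilde L^n(G_m)_t$ not covered by \eqref{tele} is
\[
\sqrt n\Big(\binom nd^{-1}\sum_{\bi\in\A^n_t(d)}\phi_m(\vs'_\bi)-\int_{[0,t]^d}\phi_m(\sigma_\bs)\,d\bs\Big).
\]
Changing one coordinate at a time, we bound its expected supremum by
\[
Cn^{-1/2}+C\delta_m(\eps)\int r^n\,d\Pi+C\int r^n\,\one_{\{|\sigma|\le\eps+n^{-1/2}r^n\}}\,d\Pi .
\]
By Lemma~\ref{zero}, the upper limit in $n$ is at most $C\delta_m(\eps)+C\vartheta(\eps)^{1/2}$. This completes the proof of \eqref{goal}.

(vi) \emph{The bias from the zero set.} Let $\bv^\bx$ be the orthogonal projection of $\bv$ on $\mathcal V_\bx$. Put
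\[
D_n(\bx,\bv)=\sqrt n\,\big(H(\bx+n^{-1/2}\bv^\bx)-H(\bx)\big),\qquad D(\bx,\bv)=H'(\bx;\bv^\bx).
\]
Since $\xi_i=\xi'_i+n^{-1/2}v_i$ and $\xi'_iv_i=0$,
\[
L^n(H)_t-\widetilde L^n(H)_t=\binom nd^{-1}\sum_{\bi\in\A^n_t(d)}D_n(\xi'_\bi,v_\bi).
\]
By (Z1), $|D_n(\xi'_\bi,v_\bi)|\le C\|v_\bi\|(1+\|\xi_\bi\|)^q$ and $|D(\bx,\bv)|\le C\|\bv\|(1+\|\bx\|)^q$. By \eqref{mom}, Lemma~\ref{zero} and H\"older's inequality, we may multiply $D_n$ and $D$ by a symmetric continuous cutoff $\psi(\bx,\bv)$ with compact support. The resulting error is arbitrarily small, uniformly in $n$.

By (Z2), for each $\bx$ the function $\psi D(\bx,\cdot)$ is continuous and is the uniform limit of $\psi D_n(\bx,\cdot)$. The map $\bx\mapsto\psi D(\bx,\cdot)$ is bounded and measurable, with values in the separable space $C_0(\R^d)$. By the theorems of Lusin and Stone--Weierstrass, it is an $\ell^{\otimes d}$-a.e.\ limit in this space of uniformly bounded functions $D^{(m)}$. Each $D^{(m)}$ can be taken as a finite sum of products $\prod_kf_k(x_k)g_k(v_k)$ with $f_k,g_k\in\mathcal C$, symmetric in the pairs $(x_k,v_k)$. The functions
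\[
F_m(\bx)=\sup_{n\ge m}\,\sup_\bv\,|\psi D_n(\bx,\bv)-D^{(m)}(\bx,\bv)|
\]
are uniformly bounded and tend to $0$ $\ell^{\otimes d}$-a.e. They are universally measurable, so they have Borel majorants that form a null sequence. By Lemma~\ref{null}, and by dominated convergence for the limits, it suffices to treat a fixed $D^{(m)}$ in place of both $D_n$ and $D$.

For $D^{(m)}$ the statistic is, up to $O(1/n)$, a polynomial in averages $n^{-1}\sum_{i\le nt}f(\xi'_i)g(v_i)$ with $f,g\in\mathcal C$. Since $\xi'_iv_i=0$,
\[
f(\xi'_i)g(v_i)=f(\xi'_i)g(0)+f(0)\big(g(v_i)-g(0)\big).
\]
By step (i) and Lemma~\ref{zero}, such an average converges u.c.p.\ to
\[
\int_0^t\big\{\gamma_{\sigma_s}(f)g(0)+f(0)(g(a^0_s)-g(0))\big\}\,ds=\int_0^t\gamma_{\sigma_s}(f)\,g(a^0_s)\,ds .
\]
Hence the statistic converges u.c.p.\ to $\int_{[0,t]^d}\int D^{(m)}(\bx,a^0_\bs)\,\gamma_{\sigma_\bs}(d\bx)\,d\bs$, as required. This proves Theorem~\ref{van}.\qed

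\end{document}
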